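\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\renewcommand{\phi}{\varphi}
\title{\sc The $p(x)$-Laplacian has continuous spectrum for every non-constant smooth exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\sc Abstract}.
We describe the set $\Lambda$ of Dirichlet eigenvalues of
$-{\rm div}(|\nabla u|^{p(x)-2}\nabla u)=\lambda|u|^{p(x)-2}u$
in a bounded domain of $\RR^N$. For every non-constant exponent of class $C^2$, almost every large $\lambda$ is an eigenvalue, with at least $\lambda^{N/\min p-o(1)}$ eigenfunctions. If $p$ is a Morse function, then every large $\lambda$ is an eigenvalue. Moreover, $\Lambda=(0,\infty)$ if such a $p$ has different numbers of local maxima and minima, and $\Lambda=[\lambda_*,\infty)$ with $\lambda_*>0$ if it has no local extremum. In the remaining case a spectral gap can occur. The proofs use a scaling that turns the amplitude of $u$ into a drift, a nonlinear Weyl law with a power remainder, and a symmetric minimax argument.\\
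{\bf 2020 Mathematics Subject Classification:} 35P30, 35J92, 35P20, 46E35, 58E05.\\
{\bf Key words:} $p(x)$-Laplacian, continuous spectrum, multiplicity, Weyl law, cohomological index, modular Poincar\'e inequality.}

\section{Introduction and preliminary results}

In models of electrorheological fluids the stress is a power of the shear rate, and the applied field makes this power vary from point to point \cite{R}. The scalar prototype is the operator $\Delta_{p(x)}u={\rm div}(|\nabla u|^{p(x)-2}\nabla u)$. It is not homogeneous, and a basic question is how this affects the existence and the number of solutions.

Mih\u ailescu and R\u adulescu \cite{MR1} obtained two non-negative solutions of the Dirichlet problem for operators of this type with right-hand side $\lambda(u^{\gamma-1}-u^{\beta-1})$, where $1<\beta<\gamma<\min p$ and $\lambda$ is large. In \cite{MR2} they showed that for the right-hand side $\lambda|u|^{q(x)-2}u$, with subcritical $q$ and $\min q<\min p<\max q$, every small $\lambda>0$ is an eigenvalue. Both results exploit a difference in growth between the two sides of the equation. There is no such difference in the eigenvalue problem proper,
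\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta_{p(x)}u=\lambda|u|^{p(x)-2}u&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega .
\end{array}\right.
\end{equation}
Let $\Lambda$ be the set of those $\lambda$ for which \eqref{P} has a nontrivial solution.

Fan, Zhang and Zhao \cite{FZZ} proved that $\Lambda$ is infinite and unbounded; see also \cite{Fan}. They showed that $\inf\Lambda>0$ is equivalent to the modular Poincar\'e inequality
\begin{equation}\label{MP}
\int_\Omega|u|^{p(x)}\,dx\le C\int_\Omega|\nabla u|^{p(x)}\,dx,\qquad u\in C_0^\infty(\Omega),
\end{equation}
that \eqref{MP} fails if $p$ has a strict local extremum, and that it holds if $p$ is monotone in some direction. Further sufficient conditions for \eqref{MP} are given in \cite{Al,MRS}. A different, homogeneous, eigenvalue problem based on Luxemburg norms is studied in \cite{FL,PS}. These works do not decide whether a prescribed large number belongs to $\Lambda$, and we know of no earlier result showing that $\Lambda$ contains a half-line. We prove that it does, up to a null set, for every non-constant smooth exponent. For generic exponents we remove the null set, and in most cases we determine $\Lambda$.

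Throughout, $\Omega\subset\RR^N$, $N\ge1$, is a bounded connected Lipschitz domain, $p\in C^2(\RR^N)$, and
$$1<p^-:=\min_{\overline\Omega}p\le p^+:=\max_{\overline\Omega}p .$$
Let $E=W_0^{1,p(x)}(\Omega)$, where $\|u\|$ is the Luxemburg norm of $\nabla u$, and put
$$F(u)=\int_\Omega\frac{|\nabla u|^{p}}{p}\,dx,\qquad
G(u)=\int_\Omega\frac{|u|^{p}}{p}\,dx,\qquad J_\lambda=F-\lambda G .$$
We use the following standard facts \cite{DHHR,FZ}. The space $E$ is reflexive and compactly embedded in $L^{p(x)}(\Omega)$. The functionals $F,G$ are of class $C^1$, $F$ is convex and coercive, $F'$ is of type $(S_+)$, and $G'$ is compact. Hence every \emph{bounded} sequence with $J_\lambda'(u_n)\to0$ has a convergent subsequence.

We also use the $\mathbb Z_2$-cohomological index $i$ of Fadell and Rabinowitz \cite{FR}; see \cite[Chapter 2]{PAO}. It is defined for metric spaces with a free involution $T$, in particular for symmetric subsets of a Banach space that do not contain $0$. It has the following properties.

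\smallskip
\noindent(I1) An odd continuous map $A\to B$ forces $i(A)\le i(B)$. Also $i(\emptyset)=0$ and $i(S^{k-1})=k$.

\noindent(I2) $i(A\cup B)\le i(A)+i(B)$ if $A,B$ are both closed, or both open, in $A\cup B$.

\noindent(I3) Let $A$ be compact and let $f:A\times[0,1]\to\RR$ be continuous and even in the first variable, with $f(\cdot,0)<0<f(\cdot,1)$. Then $i(\{f=0\})\ge i(A)$.

\noindent(I4) An open symmetric subset of a Banach space with index at least $k$ contains a compact symmetric set with index at least $k$.

\noindent(I5) Let $U_1,\dots,U_l$ be open symmetric cones, not containing $0$, in Banach spaces. Their \emph{join}, the set of all $(u_1,\dots,u_l)\ne0$ with $u_j\in U_j\cup\{0\}$, has index at least $\sum_j i(U_j)$.
\smallskip

We recall the reason for (I4) and (I5). By the transfer sequence, a set has index at least $k$ if it carries singular chains $c_0,\dots,c_{k-1}$ modulo $2$ such that $c_0$ consists of an odd number of points and $\partial c_j=(1+T)c_{j-1}$. For open sets the converse holds too, which gives (I4). If $(c_j)_{j<k}$ and $(d_j)_{j<k'}$ are such chains in two cones and $z=(1+T)c_{k-1}$, then $c_0,\dots,c_{k-1},z*d_0,\dots,z*d_{k'-1}$ are such chains in the join. Iteration gives (I5).

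\section{The main results}

An \emph{eigenfunction} of \eqref{P} is a function $u\in E\setminus\{0\}$ such that
$$\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx=\lambda\int_\Omega|u|^{p-2}u\phi\,dx\qquad\mbox{for all }\phi\in E,$$
that is, a nonzero critical point of $J_\lambda$. Eigenfunctions come in pairs $\pm u$. The choice $\phi=u$ shows that
\begin{equation}\label{ratio}
\lambda>0\qquad\mbox{and}\qquad \frac{p^-}{p^+}\,\lambda\le\frac{F(u)}{G(u)}\le\frac{p^+}{p^-}\,\lambda .
\end{equation}

\begin{teo}\label{t1}
Assume that $p$ is not constant in $\Omega$, and let $\eps>0$. There is $\lambda^\star$ such that almost every $\lambda>\lambda^\star$ is an eigenvalue of \eqref{P}, with at least $\lambda^{N/p^--\eps}$ pairs of eigenfunctions.
\end{teo}

We call $p$ a \emph{Morse function} if $\nabla p\ne0$ on $\partial\Omega$ and its critical points in $\Omega$ are nondegenerate. This condition is open and dense in $C^2$. We then write $m_+$ and $m_-$ for the numbers of local maxima and local minima of $p$ in $\Omega$.

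\begin{teo}\label{t2}
Let $p$ be a Morse function. Then $\Lambda$ is closed in $(0,\infty)$. There are $c,\lambda^\star>0$ such that every $\lambda>\lambda^\star$ is an eigenvalue with at least $c\int_\Omega\lambda^{N/p(x)}dx$ pairs of eigenfunctions. Moreover:

\noindent{\rm(i)} If $m_+\ne m_-$, then $\Lambda=(0,\infty)$, and each $\lambda>0$ has at least $|m_+-m_-|$ pairs of eigenfunctions.

\noindent{\rm(ii)} If $m_+=m_-=0$, then $\Lambda=[\lambda_*,\infty)$ for some $\lambda_*>0$. Each $\lambda\ge\lambda_*$ has a non-negative eigenfunction, and each large $\lambda$ has at least two.

\noindent{\rm(iii)} If $m_+=m_-\ge1$, then $\Lambda$ also contains all small $\lambda>0$.
\end{teo}

In particular, a Morse exponent satisfies \eqref{MP} if and only if it has no local extremum in $\Omega$.

\medskip
\noindent{\bf Examples.} Let $\Omega$ be the unit disc. For $p=3\pm|x|^2$ we get $\Lambda=(0,\infty)$. For $p=3+x_1$ and for $p=3+x_1x_2$, the set $\Lambda$ is a closed half-line with positive endpoint.
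\medskip

The next result shows that case (iii) really differs from case (i), and that the criterion for \eqref{MP} does not extend to degenerate critical points.

\begin{teo}\label{t3}
{\rm(i)} There is a Morse exponent on an interval, with $m_+=m_-=1$, for which $\Lambda$ is disconnected.

\noindent{\rm(ii)} The polynomial $p(x,y)=2+x^2(x^2+y^2)^2-y^{25}$ has no local extremum in the disc $x^2+y^2<1/4$, and yet $\inf\Lambda=0$.
\end{teo}

We do not know whether the null set in Theorem \ref{t1} can always be removed.

\medskip
\noindent{\bf Remark.} The proofs count the variational eigenvalues on each level set $M_s=\{G=e^s\}$, $s\in\RR$. Put
$$n(s,\lambda)=i(\{u\in M_s;\ J_\lambda(u)<0\}).$$
Eigenfunctions appear when this number changes with $s$. To see the dependence on $s$, write $u=e^{s/p(x)}v$ and $b=\nabla(1/p)$. This maps $M_s$ onto $M_0$, and
\begin{equation}\label{scale}
G(u)=e^sG(v),\qquad F(u)=e^sF_s(v),\qquad F_s(v):=\int_\Omega\frac{|\nabla v+s\,v\,b|^p}{p}\,dx .
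\end{equation}
Thus the amplitude acts as a drift, as in Witten's deformation of the Laplacian \cite{Wi}. For Theorem \ref{t1} the effect of the drift may be of lower order than $n(0,\lambda)$, so we need a Weyl law with a power remainder:
\begin{equation}\label{weyl}
n(0,\lambda)=\int_\Omega\kappa(p(x))\,\lambda^{N/p(x)}\,dx+O(\lambda^{N/p^--\delta}),
\end{equation}
where $\delta>0$ and $\kappa$ is a positive continuous function depending only on $N$. For constant $p$, a Weyl law was conjectured by Friedlander \cite{Fr}. Mazurowski \cite{Ma} obtained the leading term for the cohomological index by Dirichlet--Neumann bracketing, and Lemma \ref{l2} below is a quantitative form of that argument.

\section{Proof of Theorem \ref{t1}}

The first lemma combines the symmetric mountain pass scheme \cite{AR} with the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}.

\begin{lemma}\label{l1}
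Let $s_2<s_1$ and $0<\lambda_1<\lambda_2$, and let $m,k$ be integers with
$$n(s_2,\lambda_2)\le m<k\le n(s_1,\lambda_1).$$
Then, for almost every $\lambda\in(\lambda_1,\lambda_2)$, the functional $J_\lambda$ has at least $k-m$ pairs of critical points with positive energy. The same holds for every $\lambda\in[\lambda_1,\lambda_2)$ such that $J_\lambda$ satisfies the Palais--Smale condition.
\end{lemma}

\begin{proof}
The radial projection onto $M_{s_1}$ is odd and continuous. So (I4) gives a compact symmetric $A\subset M_{s_1}$ with $i(A)\ge k$ and $J_{\lambda_1}<0$ on $A$. Let $K=\{tu;\ u\in A,\ 0\le t\le1\}$, and let $\Gamma$ be the set of odd continuous maps $\gamma:K\to E$ that fix $A$ pointwise. For $m<j\le k$ and $\lambda\in[\lambda_1,\lambda_2)$ set
$$c_j(\lambda)=\inf\big\{c>0;\ i(\{J_\lambda\circ\gamma\ge c\})\le k-j\mbox{ for some }\gamma\in\Gamma\big\}.$$
These numbers are finite, nondecreasing in $j$ and nonincreasing in $\lambda$.

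Let $\gamma\in\Gamma$ and $0<c<(\lambda_2-\lambda)e^{s_2}$. By (I3), $i(\gamma^{-1}(M_{s_2}))\ge k$. On $M_{s_2}\cap\{J_\lambda\le c\}$ we have $J_{\lambda_2}<0$, so this set has index at most $m$. By (I1) and (I2), $i(\{J_\lambda\circ\gamma\ge c\})\ge k-m$. Therefore $c_j(\lambda)\ge(\lambda_2-\lambda)e^{s_2}>0$.

Fix $\lambda\in(\lambda_1,\lambda_2)$ at which all the $c_j$ are differentiable. We may assume that $J_\lambda$ has finitely many critical points with positive energy. Fix $j$ and write $c=c_j(\lambda)$. For small $\tau>0$ choose $\gamma_\tau\in\Gamma$ such that
$$Y_\tau=\{J_{\lambda-\tau}\circ\gamma_\tau\ge c_j(\lambda-\tau)+\tau\}$$
has index at most $k-j$. If $u\in\gamma_\tau(K\setminus Y_\tau)$, then
$$J_\lambda(u)+\tau G(u)=J_{\lambda-\tau}(u)\le c+C\tau ,$$
with $C$ independent of $\tau$. If in addition $J_\lambda(u)\ge c-\tau$, then $G(u)\le C+1$. In that case $F(u)$ is bounded too, so $\|u\|\le R$ with $R$ independent of $\tau$.

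Let $U$ be a symmetric union of small balls centred at the critical points of level $c$, so that $i(\overline U)\le1$. Bounded Palais--Smale sequences are relatively compact. Hence the equivariant deformation lemma \cite[Lemmas 2.3 and 3.1]{W} gives $\eps\in(0,c/2)$ and an odd continuous map $\Theta:E\to E$ such that $J_\lambda\circ\Theta\le J_\lambda$, $\Theta$ is the identity on $\{J_\lambda\le0\}$, and
$$J_\lambda(\Theta(u))\le c-\eps\qquad\mbox{if }u\notin U,\ \|u\|\le R,\ J_\lambda(u)\le c+\eps .$$
Then $\Theta\circ\gamma_\tau\in\Gamma$ and, for small $\tau$,
$$\{J_\lambda\circ\Theta\circ\gamma_\tau\ge c-\tau\}\subset Y_\tau\cup\gamma_\tau^{-1}(\overline U).$$
The set on the right has index at most $k-j+i(\overline U)$. By the definition of $c$ we must have $U\ne\emptyset$, and $c_{j-1}(\lambda)<c$ if $j-1>m$. So the $c_j(\lambda)$ are distinct critical values.

Under the Palais--Smale condition the same argument works with $R=\infty$ and $Y_\tau=\{J_\lambda\circ\gamma_\tau\ge c+\tau\}$, and no differentiability is needed.
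\end{proof}

We now count for a constant exponent $r$ on the cube $Q_L=(0,L)^N$. Let $|\cdot|_r$ be the norm of $L^r(Q_L)$. For $B\in\RR^N$ set
\begin{align*}
\cD_r(L)&=i(\{w\in W_0^{1,r}(Q_L);\ |\nabla w|_r<|w|_r\}),\\
\cN_r(L,B)&=i(\{w\in W^{1,r}(Q_L);\ |\nabla w+wB|_r<|w|_r\}),
\end{align*}
and $\cN_r(L)=\cN_r(L,0)$. By scaling, $\cD_r(L)\le\cN_r(L)$ are nondecreasing in $L$, and
\begin{equation}\label{tri}
\cN_r(L,B)\le\cN_r((1+|B|)L).
\end{equation}
From now on $\alpha=1/(N+1)$.

\begin{lemma}\label{l2}
There is a positive, locally $\alpha$-H\"older function $\kappa$ on $(1,\infty)$ such that the following hold for large $L$, uniformly for $r$ in compact subsets of $(1,\infty)$.

\noindent{\rm(i)} Both $\cD_r(L)$ and $\cN_r(L)$ equal $\kappa(r)L^N+O(L^{N-\alpha})$.

\noindent{\rm(ii)} If $|B|\ge4$, then $\cN_r(L,B)\le CL^{N-1}|B|^N$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of points of $Q_L$ at distance less than $2$ from $\partial Q_L$. For $\ell\ge1$ split $\Sigma$ into at most $CL^{N-1}\ell^N$ boxes whose diameters are at most a small multiple of $1/\ell$. If $w$ has mean zero on every box, Poincar\'e's inequality gives $\ell|w|_{L^r(\Sigma)}\le|\nabla w|_{L^r(\Sigma)}$. Applying (I1) to the vector of means, we get
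\begin{equation}\label{layer}
i\big(\{w;\ |\nabla w|_{L^r(\Sigma)}<\ell|w|_{L^r(\Sigma)}\}\big)\le CL^{N-1}\ell^N .
\end{equation}
In the same way $\cN_r(L)\le CL^N$ for $L\ge1$. Fix a cut-off $0\le\eta\le1$ with $|\nabla\eta|\le1$, equal to $1$ on $Q_L\setminus\Sigma$ and to $0$ within distance $1$ of $\partial Q_L$.

(i) Subdividing a cube and using (I5) and (I2), we have for every integer $j\ge1$
$$\cD_r(jL)\ge j^N\cD_r(L),\qquad\cN_r(jL)\le j^N\cN_r(L).$$
Thus $j^N\cD_r(L')\le\lceil jL'/L\rceil^N\cN_r(L)$ for all $L,L'>0$. Define $\kappa(r)=\sup_{L'}\cD_r(L')/L'^N$ and let $j\to\infty$. We obtain
\begin{equation}\label{brack}
\cD_r(L)\le\kappa(r)L^N\le\cN_r(L).
\end{equation}
In particular $\kappa$ is locally bounded. It is positive because $\cD_r(L)\ge1$ for large $L$.

Put $\eps=L^{-\alpha}$. We claim that
\begin{equation}\label{DN}
\cN_r(L)\le\cD_{t}((1+C\eps)L)+C\eps L^N\qquad\mbox{if }|t-r|\le1/L .
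\end{equation}
Cover the cone that defines $\cN_r(L)$ by the two open parts where $|w|_{L^r(\Sigma)}>\eps|w|_r$ and where $|w|_{L^r(\Sigma)}<2\eps|w|_r$. By \eqref{layer}, the first part has index at most $CL^{N-1}\eps^{-N}=C\eps L^N$.

For $w$ in the second part, let $\tilde w\in C_0^\infty(Q_L)$ be the mollification of $\eta w$ at scale $\eps$. If $|w|_r=1$, then
$$|\nabla\tilde w|_r\le1+2\eps,\qquad\big||\tilde w|_r-1\big|\le C\eps,\qquad|\tilde w|+|\nabla\tilde w|\le C\eps^{-N}\le CL .$$
For $f=|\tilde w|$ or $f=|\nabla\tilde w|$, splitting $Q_L$ according to whether $f\le L^{-N-1}$ gives
$$\Big|\int f^t-\int f^r\Big|\le CL^{-1}\log L\le C\eps .$$
So the continuous linear map $w\mapsto\tilde w$ sends the second part into the cone $|\nabla\tilde w|_t<(1+C\eps)|\tilde w|_t$ of $W_0^{1,t}(Q_L)$. This proves \eqref{DN}.

Relations \eqref{brack} and \eqref{DN} with $t=r$ give the two asymptotic formulas. With $L=1/|t-r|$ they give $\kappa(r)\le\kappa(t)+C|t-r|^\alpha$.

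(ii) For $z\in W_0^{1,r}(Q_L)$ we have $\int|z|^{r-2}z\,(\nabla z+zB)\cdot B=|B|^2\int|z|^r$, and hence $|B|\,|z|_r\le|\nabla z+zB|_r$. Let $|\nabla w+wB|_r<|w|_r$ and take $z=\eta w$. Then $|\eta w|_r<2|w|_r/|B|\le|w|_r/2$, so $|w|_r<2|w|_{L^r(\Sigma)}$. It follows that $|\nabla w|_r<3|B|\,|w|_{L^r(\Sigma)}$, and \eqref{layer} applies.
\end{proof}

We return to the variable exponent. For large $\lambda$ put
$$a=\frac1{p^-},\qquad\delta=\frac{\alpha^2}{2p^+},\qquad h=\lambda^{-1/(2p^+)},\qquad\mbox{so that}\quad h^\alpha=\lambda^{-(N+1)\delta}.$$
Let $Q$ run over the $O(h^{-N})$ cubes of a grid of mesh $h$ that meet $\Omega$. Let $x_Q$ be a minimum point of $p$ on $\overline Q$, and set
$$r_Q=p(x_Q),\qquad\ell_Q=\lambda^{1/r_Q},\qquad\nu_Q=\kappa(r_Q)(h\ell_Q)^N,\qquad g_Q=|b(x_Q)|/\ell_Q .$$
On $Q$ we have $\lambda^{1/p(x)}=(1+O(h\log\lambda))\ell_Q$. In particular $h\ell_Q\ge c/h$ and $\ell_Q\le C\lambda^a$.

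\begin{prop}\label{p1}
For all large $\lambda$ and all $|s|\le\lambda^{a+\delta}$,
\begin{align}
n(0,\lambda)&\ge\sum_Q\nu_Q-C\lambda^{Na-\delta},\label{low}\\
n(s,\lambda+1)&\le\sum_{|s|g_Q<8}(1+|s|g_Q)^N\nu_Q+C\lambda^{Na-\delta}.\label{up}
\end{align}
Moreover, \eqref{weyl} holds.
\end{prop}

\begin{proof}
{\bf Freezing the exponent.} Write $X\preceq Y$ if $X\le(1+Ch\log\lambda)Y+Ch^{N+1}$. Let $q_1\le q_2$ be functions on $Q$ with values in $p(\overline Q)$, so that $q_2-q_1\le Ch$. Separating the set where $|f|\le h$, we see that for every $f$
\begin{equation}\label{f1}
\int_Q\frac{|f|^{q_1}}{q_1}\preceq\int_Q\frac{|f|^{q_2}}{q_2}.
\end{equation}
Suppose that the norm of $w$ in $W^{1,r_Q}(Q)$ is at most a fixed power of $\lambda$. By Sobolev's inequality, so is $\int_Q|w|^{r_Q+1/N}$. For a large fixed $k$, the set where $|w|>\lambda^k$ therefore contributes at most $h^{N+1}$ to $\int_Q|w|^{q_2}$. For such $w$ we get
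\begin{equation}\label{f2}
\int_Q\frac{|w|^{q_2}}{q_2}\preceq\int_Q\frac{|w|^{q_1}}{q_1}.
\end{equation}

{\bf Lower bound.} For $Q\subset\Omega$ let $r=\max_{\overline Q}p$ and
$$U_Q=\Big\{w\in W_0^{1,r}(Q);\ \int_Q|\nabla w|^r<(1-\sqrt h)\lambda\int_Q|w|^r\Big\}.$$
By Lemma \ref{l2}, $i(U_Q)\ge(1-Ch^\alpha)\nu_Q$. Let $u=\sum w_Q$ belong to the join of these cones, with $G(u)=1$. The $L^1$ norm of $w_Q$ is bounded. By the Gagliardo--Nirenberg inequality and the definition of $U_Q$, its $W^{1,r}$ norm is then at most a fixed power of $\lambda$. We apply \eqref{f1} to $\nabla w_Q$ and \eqref{f2} to $w_Q$, with $(q_1,q_2)=(p,r)$, and sum over $Q$. This gives
$$F(u)\le(1+Ch\log\lambda)(1-\sqrt h)\lambda<\lambda .$$
By radial projection and (I5), $n(0,\lambda)\ge\sum_{Q\subset\Omega}i(U_Q)$. The remaining cubes have total volume $O(h)$, and \eqref{low} follows.

{\bf Upper bound.} We use \eqref{scale}. Let $G(v)=1$ and $F_s(v)<\lambda+1$, and extend $v$ by zero. Its norm in $W^{1,r_Q}(Q)$ is at most a fixed power of $\lambda$. Put $\xi=\nabla v+svb$. From \eqref{f1} and \eqref{f2} with $(q_1,q_2)=(r_Q,p)$,
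$$\sum_Q\int_Q\frac{|\xi|^{r_Q}}{r_Q}\le(1+Ch\log\lambda)\lambda,\qquad\sum_Q\int_Q\frac{|v|^{r_Q}}{r_Q}\ge1-Ch\log\lambda .$$
So $\int_Q|\xi|^{r_Q}<(1+\sqrt h)\lambda\int_Q|v|^{r_Q}$ for some $Q$. Since $b$ is Lipschitz, on this cube
$$|\nabla v+vB_Q|_{L^{r_Q}(Q)}<\ell_Q'\,|v|_{L^{r_Q}(Q)},$$
where
$$B_Q=s\,b(x_Q),\qquad\ell'_Q=\ell_Q+C\sqrt h\,S,\qquad S=\lambda^{a+\delta}.$$
These conditions are open in $v$. By (I1), (I2) and scaling,
$$n(s,\lambda+1)\le\sum_Qi_Q,\qquad i_Q:=\cN_{r_Q}(h\ell_Q',B_Q/\ell_Q').$$
Note that $\ell_Q'+|B_Q|\le CS$ and $|B_Q|/\ell_Q=|s|g_Q$. There are three cases.

If $|B_Q|<8\ell_Q$, then \eqref{tri} and Lemma \ref{l2}(i) give
$$i_Q\le(1+|s|g_Q)^N\nu_Q+Ch^\alpha(hS)^N.$$
If $|B_Q|\ge8\ell_Q$ and $|B_Q|\ge4\ell_Q'$, then Lemma \ref{l2}(ii) gives
$$i_Q\le C(h|B_Q|)^N/(h\ell'_Q)\le Ch(hS)^N.$$
If $8\ell_Q\le|B_Q|<4\ell_Q'$, then $\ell_Q<\ell'_Q/2$, so $\ell_Q'\le C\sqrt h\,S$. By \eqref{tri},
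$$i_Q\le C(h\ell_Q')^N\le C\sqrt h\,(hS)^N.$$
The errors add up to at most $Ch^\alpha S^N=C\lambda^{Na-\delta}$, which proves \eqref{up}.

Finally, since $\kappa$ is H\"older continuous, $\sum\nu_Q$ differs from the integral in \eqref{weyl} by $O(h^\alpha\lambda^{Na})$. So \eqref{weyl} follows from \eqref{low} and from \eqref{up} with $s=0$.
\end{proof}

By \eqref{up}, the drift removes the contribution of the cubes where it is strong, but it may increase the contribution of the others. We now choose $s$ so that the loss dominates.

\begin{prop}\label{p2}
Let $p$ be non-constant in $\Omega$ and let $\eps>0$. For every large $\lambda$ there is $s<0$ such that
$$n(0,\lambda)-n(s,\lambda+1)\ge\lambda^{Na-\eps}.$$
\end{prop}

\begin{proof}
Put $\theta=9^{-N}/4$, and fix $\tau>0$ with $N\tau/\theta<\delta$ and $2N\tau<\min\{\eps,\delta\}$. There is a ball in $\Omega$ on which $1/p>a-\tau$ and $|b|\ge c>0$. Otherwise $p$ would be locally constant on the nonempty open set $\{x\in\Omega;\ 1/p>a-\tau\}$, and one of its level sets would be open and closed in $\Omega$.

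Let $V(t)=\sum_{g_Q\ge t}\nu_Q$, and let $\beta>0$ be a maximum point of $t^\theta V(t)$. The cubes inside the above ball satisfy $g_Q\ge c\lambda^{-a}$, so
$$\beta^\theta V(\beta)\ge c\lambda^{-a\theta}\lambda^{N(a-\tau)}.$$
We also have $V(\beta)\le C\lambda^{Na}$, and $V(\beta)\le C\beta^{-N}$ because $g_Q\ge\beta$ implies $\ell_Q\le C/\beta$. Using these two bounds in turn, we find
\begin{equation}\label{beta}
\beta\ge c\lambda^{-a-N\tau/\theta},\qquad V(\beta)\ge c\lambda^{Na-2N\tau}.
\end{equation}
By maximality $V(t)\le(\beta/t)^\theta V(\beta)$, whence
$$\sum_{g_Q<\beta}\frac{g_Q}{\beta}\,\nu_Q=\frac1\beta\int_0^\beta(V(t)-V(\beta))\,dt\le\frac{\theta}{1-\theta}V(\beta)\le\frac{V(\beta)}{2\cdot9^N}.$$
Take $s=-8/\beta$. By \eqref{beta}, $|s|\le\lambda^{a+\delta}$ for large $\lambda$. Since $(1+8t)^N\le1+9^Nt$ on $[0,1]$, Proposition \ref{p1} gives
$$n(0,\lambda)-n(s,\lambda+1)\ge\tfrac12V(\beta)-C\lambda^{Na-\delta}.$$
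The second inequality in \eqref{beta} finishes the proof.
\end{proof}

\noindent{\sc Proof of Theorem \ref{t1} completed.}
Let $j$ be a large integer, and let $s$ be given by Proposition \ref{p2} for $\lambda=j$ and $\eps/2$. Apply Lemma \ref{l1} with $s_1=0$, $s_2=s$, $\lambda_1=j$ and $\lambda_2=j+1$. For almost every $\lambda\in(j,j+1)$ we obtain at least $j^{Na-\eps/2}\ge\lambda^{Na-\eps}$ pairs of eigenfunctions. \qed

\section{Proof of Theorem \ref{t2}}

We need the behaviour of $F_s$ as $s\to\pm\infty$. For use in the next section we allow the exponent to vary along a sequence.

Let $\psi\in C^2(\RR^N)$ be a Morse function whose local minima in $\Omega$ are $x_1,\dots,x_m$. Choose cut-offs $\eta_j\in C_0^\infty(\Omega;[0,1])$ with disjoint supports, such that $\eta_j=1$ near $x_j$ and $\psi-\psi(x_j)\ge c|x-x_j|^2$ on the support of $\eta_j$. For large $\sigma$ put
$$\phi_{j,\sigma}=\sigma^{N/(2p(x_j))}\,\eta_j\,e^{-\sigma(\psi-\psi(x_j))}.$$
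Then
\begin{equation}\label{quasi}
\sup_\Omega|\nabla\phi_{j,\sigma}+\sigma\phi_{j,\sigma}\nabla\psi|\le Ce^{-c\sigma}.
\end{equation}
In the variable $y=\sqrt\sigma(x-x_j)$ we have
\begin{equation}\label{tail}
\phi_{j,\sigma}^{\,p}\,dx\le e^{C|y|-c|y|^2}dy,\qquad\mbox{and}\qquad\int_\Omega\phi_{j,\sigma}^{\,p}\,dx\ge c .
\end{equation}

\begin{lemma}\label{l3}
Let $p_n\to p_\infty>1$ in $C^1(\overline\Omega)$, let $\sigma_n\to+\infty$, and let $v_n\in W_0^{1,p_n(x)}(\Omega)$ satisfy
$$\int_\Omega\frac{|v_n|^{p_n}}{p_n}\,dx=1,\qquad\int_\Omega|\nabla v_n+\sigma_nv_n\nabla\psi|^{p_n}\,dx\le C .$$
Then $m\ge1$ and, with $\phi_{j,\sigma_n}$ formed from $p_n$,
$$\liminf_{n\to\infty}\ \max_{1\le j\le m}\Big|\int_\Omega|v_n|^{p_n-2}v_n\,\phi_{j,\sigma_n}\,dx\Big|>0 .$$
\end{lemma}

\begin{proof}
We may pass to subsequences. We omit $n$ and write $\xi=\nabla v+\sigma v\nabla\psi$. Since $\int|\nabla v|^p\le\sigma^C$, Sobolev's inequality on finitely many small cubes gives $\int|v|^{p+1/(2N)}\le\sigma^C$. Splitting $\Omega$ where $|v|$ exceeds a large fixed power of $\sigma$, we deduce that $\int|v|^p\,\big|\log|v|\big|\le C\log\sigma$.

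The function $|v|^p$ belongs to $W_0^{1,1}(\Omega)$, and
$$\nabla|v|^p=p|v|^{p-2}v\,\xi-\sigma p|v|^p\nabla\psi+|v|^p\log|v|\,\nabla p .$$
Multiply by $X=(|\nabla\psi|^2+1/\sigma)^{-1/2}\nabla\psi$ and integrate by parts. Since $|X|\le1$, $|{\rm div}X|\le C\sqrt\sigma$ and $X\cdot\nabla\psi\ge|\nabla\psi|-\sigma^{-1/2}$, we obtain
$$\sqrt\sigma\int_\Omega|\nabla\psi|\,|v|^p\,dx\le C .$$
So $\psi$ has critical points. They are nondegenerate, and hence the integral of $|v|^p$ outside the balls of radius $R/\sqrt\sigma$ around them is at most $C/R$.

Let $z$ be a critical point, $H=D^2\psi(z)$ and $r=p_\infty(z)$. Set $x=z+y/\sqrt\sigma$ and $w(y)=\sigma^{-N/(2p(z))}v(x)$. Locally uniformly in $y$ we have $\sigma^{p(x)-p(z)}\to1$ and $\sqrt\sigma\,\nabla\psi(x)\to Hy$. Thus on bounded sets $|v|^pdx=(1+o(1))|w|^pdy$, and
$$\int_{|y|<R}|\nabla w+w\sqrt\sigma\,\nabla\psi(x)|^p\,dy\to0 .$$
Consequently $w$ is locally bounded in $W^{1,t}$ for each $1\le t<r$. By Rellich's theorem a subsequence converges in $L^{t'}_{\rm loc}$, for some $t'>r$, to a function $w_\infty\in L^r(\RR^N)$ with $\nabla w_\infty+w_\infty Hy=0$. Hence $w_\infty=A_ze^{-Hy\cdot y/2}$, where the constant $A_z$ vanishes unless $H$ is positive definite.

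The bound $C/R$ above shows that some $A_z$ is nonzero, and then $z=x_j$ for some $j$. By the local convergence, \eqref{tail} and H\"older's inequality,
$$\int_\Omega|v|^{p-2}v\,\phi_{j,\sigma}\,dx\to|A_z|^{r-2}A_z\int_{\RR^N}e^{-rHy\cdot y/2}\,dy\ne0 .\qedhere$$
\end{proof}

In the rest of this section $p$ is a Morse function.

\begin{prop}\label{p3}
Let $0<\mu_0<\mu_1$. There is $S>0$ such that, for either choice of sign and all $\lambda\ge\mu_0$:

\noindent{\rm(i)} the set $Z_\pm=\{u\ne0;\ \pm\log G(u)\ge S,\ F(u)\le\mu_1G(u)\}$ has index at most $m_\pm$, and is empty if $m_\pm=0$;

\noindent{\rm(ii)} $n(s,\lambda)\ge m_\pm$ whenever $\pm s\ge S$;

\noindent{\rm(iii)} $J_\lambda$ has no critical point in $Z_\pm$.

\noindent Moreover, $J_\lambda$ satisfies the Palais--Smale condition for every $\lambda>0$.
\end{prop}

\begin{proof}
Take $\psi=\pm1/p$, which has $m_\pm$ local minima. For $u\in Z_\pm$ put $s=\log G(u)$, $\sigma=|s|$ and $v=e^{-s/p}u$, so that $sb=\sigma\nabla\psi$. The functions
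$$\pi_j(u)=\int_\Omega|v|^{p-2}v\,\phi_{j,\sigma}\,dx,\qquad1\le j\le m_\pm,$$
are odd and continuous. By Lemma \ref{l3}, if $S$ is large then $\max_j|\pi_j|\ge c>0$ on $Z_\pm$, and $Z_\pm=\emptyset$ when $m_\pm=0$. This gives (i).

By \eqref{tail}, the linear combinations $v$ of the $\phi_{j,\sigma}$ with $G(v)=1$ have bounded coefficients. They form a sphere of index $m_\pm$, on which $F_s\to0$ by \eqref{quasi}. This gives (ii).

For $u\in Z_\pm$, relation \eqref{quasi} yields
\begin{equation}\label{test}
e^{-s}\langle J_\lambda'(u),e^{s/p}\phi_{j,\sigma}\rangle=O(e^{-c\sigma})-\lambda\pi_j(u).
\end{equation}
For large $S$ and a suitable $j$ the right-hand side is bounded away from zero, which gives (iii).

If $s\ge S$, then $\|e^{s/p}\phi_{j,\sigma}\|\le Ce^{s/p^-}$ by \eqref{quasi}. So \eqref{test} shows that $\|J_\lambda'(u)\|\ge ce^{s(1-1/p^-)}$ on $Z_+$. A Palais--Smale sequence with $\|u_n\|\to\infty$ would have $G(u_n)\to\infty$ and would eventually lie in $Z_+$, for $\mu_0=\lambda$ and $\mu_1=\lambda+1$. This is impossible. Hence Palais--Smale sequences are bounded, and so relatively compact.
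\end{proof}

\noindent{\sc Proof of Theorem \ref{t2} completed.}
Let $u_n$ be eigenfunctions with eigenvalues $\lambda_n\to\lambda>0$. By \eqref{ratio} and Proposition \ref{p3}(iii), both $|\log G(u_n)|$ and $F(u_n)$ are bounded. Then $J_\lambda'(u_n)\to0$, and a subsequence converges to an eigenfunction for $\lambda$. So $\Lambda$ is closed in $(0,\infty)$.

Fix $\lambda>0$ and let $k=\max\{n(0,\lambda),m_+,m_-\}$. We use Proposition \ref{p3} with $\mu_0=\lambda$ and $\mu_1=\lambda+1$. There is $s_1$ with $n(s_1,\lambda)\ge k$, and $n(s_2,\lambda+1)\le m_-$ for all $s_2\le-S$. By Lemma \ref{l1} there are at least $k-m_-$ pairs of critical points with positive energy.

Next, for $m_+<j\le k$ set
$$d_j=\inf\Big\{\max_AJ_\lambda;\ A\subset E\setminus\{0\}\mbox{ compact and symmetric},\ i(A)\ge j\Big\}.$$
By (I4), $d_j<0$. The set $\{J_\lambda<-\lambda e^S\}$ is contained in $Z_+$, so $d_j\ge-\lambda e^S$. For an even functional with the Palais--Smale condition, such finite negative levels are critical values, and there are infinitely many critical points if two of them coincide (Clark's argument \cite{Cl}; see also \cite{PAO}). Altogether, $\lambda$ has at least
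$$2\max\{n(0,\lambda),m_+,m_-\}-m_+-m_-$$
pairs of eigenfunctions. This proves (i). The integral in \eqref{weyl} is at least $c\lambda^{Na-\delta/2}$, so it dominates the remainder, and the statement about large $\lambda$ follows as well.

In case (iii), let $0<\lambda<\lambda_2:=\inf_{M_0}F$; this infimum is positive. Then $n(0,\lambda_2)=0$, while $n(s,\lambda)\ge1$ for large $s$. Lemma \ref{l1} gives $\lambda\in\Lambda$.

It remains to prove (ii). Now the sets $Z_\pm$ are empty for every $\mu_1$. It follows that $\inf_{u\neq0} F/G>0$, and that $G\le\eps F+C_\eps$ for every $\eps>0$. Thus all the $J_\lambda$ are coercive. By \eqref{ratio} and closedness, $\Lambda$ has a least element $\lambda_*>0$.

Let $u$ be an eigenfunction for $\lambda_*$ with $\underline u:=\max\{u,0\}\ne0$. Test the equation with $\phi\min\{\underline u/t,1\}$, where $0\le\phi\in C_0^\infty(\Omega)$, and let $t\to0$. This shows that $-\Delta_{p(x)}\underline u\le\lambda_*\underline u^{p-1}$ in the weak sense. For $\lambda\ge\lambda_*$ consider
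$$w\mapsto F(w)-\lambda\int_\Omega\int_0^{w(x)}\max\{t,\underline u(x)\}^{p(x)-1}\,dt\,dx .$$
This functional is weakly lower semicontinuous and, by Young's inequality, bounded below by $J_{2\lambda}-C$. It therefore has a minimizer $w$, which satisfies
$$-\Delta_{p(x)}w=\lambda\max\{w,\underline u\}^{p-1}\ge-\Delta_{p(x)}\underline u .$$
Testing with $(\underline u-w)_+$ gives $w\ge\underline u$. So $w$ is a non-negative eigenfunction for $\lambda$, and $\Lambda=[\lambda_*,\infty)$.

For the last assertion we combine a minimum and a mountain pass, as in \cite{MR1}. The functional $I(w)=F(w)-\lambda G(w_+)\ge J_\lambda(w)$ is coercive, satisfies the Palais--Smale condition, and has only non-negative critical points. For large $\lambda$ its minimum is negative. Since $Z_-=\emptyset$, we have $I\ge e^s$ on $M_s$ for all sufficiently negative $s$. Such a set $M_s$ separates $0$ from the minimizer, and the mountain pass theorem gives a second critical point, with positive energy. \qed

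\section{Proof of Theorem \ref{t3}}

(i) Let $\Omega=(0,3)$, $\psi'(x)=-(x-1)(x-2)$ and $1/p_\eps=1/2+\eps\psi$ on $[0,3]$. For small $\eps>0$ this is a Morse exponent with $m_+=m_-=1$. By Theorem \ref{t2}, it suffices to show that $\lambda=\pi^2/4$ is not an eigenvalue when $\eps$ is small.

Suppose that $u_n$ are eigenfunctions for $p_n=p_{\eps_n}$, where $\eps_n\to0$. Write $u_n=e^{s_n/p_n}v_n$ with $\int|v_n|^{p_n}/p_n=1$, and put
$$\sigma_n=\eps_ns_n,\qquad\xi_n=v_n'+\sigma_n\psi'v_n,\qquad w_n=|\xi_n|^{p_n-2}\xi_n .$$
By \eqref{ratio}, $\int|\xi_n|^{p_n}\le C$, and the equation becomes
\begin{equation}\label{ode}
-w_n'+\sigma_n\psi'w_n=\lambda|v_n|^{p_n-2}v_n .
\end{equation}
If $\sigma_n\to\pm\infty$ along a subsequence, we test \eqref{ode} with the function $\phi_{1,|\sigma_n|}$ associated with $\pm\psi$. By \eqref{quasi}, the result contradicts Lemma \ref{l3}.

So we may assume that $\sigma_n\to\sigma\in\RR$. Then $v_n$ and $w_n$ are bounded in $W^{1,1}$, hence uniformly bounded, and hence bounded in $C^1$. A subsequence converges uniformly to a nontrivial solution of
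$$v'=w-\sigma\psi'v,\qquad w'=\sigma\psi'w-\frac{\pi^2}4v,\qquad v(0)=v(3)=0 .$$
After a change of sign, write $\frac\pi2v=\rho\sin(\frac\pi2x+\omega)$ and $w=\rho\cos(\frac\pi2x+\omega)$, with $\rho>0$ and $\omega(0)=0$. Then
$$\omega'=-\sigma\psi'(x)\sin(\pi x+2\omega).$$
Note that $-\psi'(x)\sin\pi x\ge0$ on $[0,3]$. Comparison with the constants $0$ and $\pm\pi/2$ gives $0\le\omega<\pi/2$ if $\sigma\ge0$, and $-\pi/2<\omega\le0$ if $\sigma\le0$. In both cases $v(3)\ne0$, a contradiction.

\medskip
(ii) We use a narrow channel in the sublevel sets of $p$. This mechanism goes back to the counterexamples to subellipticity of Journ\'e and Tr\'epreau \cite{JT}.

The derivative $\partial_xp$ vanishes only for $x=0$, where $p=2-y^{25}$ is strictly monotone. So $p$ has no local extremum. Also $1<p<3$ on the closed disc.

Let $\sigma$ be large and $d=\sigma^{-1/25}$. Take $u=e^{-\sigma}\eta(x,y)\zeta(y/d)$, where $\eta\in C_0^\infty(\Omega)$ equals $1$ near the origin, and $\zeta$ is smooth with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. On the disc of radius $\sigma^{-1/6}$ we have $u=e^{-\sigma}$ and $\sigma(p-2)\le2$. Hence $e^{2\sigma}G(u)\ge c\sigma^{-1/3}$.

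On the strip $d\le y\le2d$ we have $\sigma(p-2)\ge\sigma d^4x^2-2^{25}$. On the part of the support of $\nabla\eta$ where $y\le d$ we have $p-2\ge c>0$. Therefore
$$e^{2\sigma}F(u)\le Cd^{-3}\,d\int_\RR e^{-\sigma d^4x^2}dx+Ce^{-c\sigma}\le C\sigma^{4/25-1/2},$$
and $F(u)/G(u)\le C\sigma^{-1/150}$. A minimizer of $F$ on the level set of $G$ through $u$ is an eigenfunction. By \eqref{ratio}, its eigenvalue is at most $C\sigma^{-1/150}$. Letting $\sigma\to\infty$ gives $\inf\Lambda=0$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Al} W. Allegretto, Form estimates for the $p(x)$-Laplacean, {\it Proc. Amer. Math. Soc.} {\bf135} (2007), 2177--2185.
\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, Dual variational methods in critical point theory and applications, {\it J. Funct. Anal.} {\bf14} (1973), 349--381.
\bibitem{Cl} D. C. Clark, A variant of the Lusternik--Schnirelman theory, {\it Indiana Univ. Math. J.} {\bf22} (1972), 65--74.
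\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r u\v zi\v cka, {\it Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.
\bibitem{FR} E. R. Fadell and P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, {\it Invent. Math.} {\bf45} (1978), 139--174.
\bibitem{Fan} X. Fan, Remarks on eigenvalue problems involving the $p(x)$-Laplacian, {\it J. Math. Anal. Appl.} {\bf352} (2009), 85--98.
\bibitem{FZ} X. Fan and Q. Zhang, Existence of solutions for $p(x)$-Laplacian Dirichlet problem, {\it Nonlinear Anal.} {\bf52} (2003), 1843--1852.
\bibitem{FZZ} X. Fan, Q. Zhang and D. Zhao, Eigenvalues of $p(x)$-Laplacian Dirichlet problem, {\it J. Math. Anal. Appl.} {\bf302} (2005), 306--317.
\bibitem{FL} G. Franzina and P. Lindqvist, An eigenvalue problem with variable exponents, {\it Nonlinear Anal.} {\bf85} (2013), 1--16.
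\bibitem{Fr} L. Friedlander, Asymptotic behavior of the eigenvalues of the $p$-Laplacian, {\it Comm. Partial Differential Equations} {\bf14} (1989), 1059--1069.
\bibitem{Je} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\RR^N$, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf129} (1999), 787--809.
\bibitem{JT} J.-L. Journ\'e and J.-M. Tr\'epreau, Hypoellipticit\'e sans sous-ellipticit\'e: le cas des syst\`emes de $n$ champs de vecteurs complexes en $n+1$ variables, {\it S\'eminaire \'Equations aux D\'eriv\'ees Partielles} 2005--2006, \'Ecole Polytechnique.
\bibitem{Ma} L. Mazurowski, A Weyl law for the $p$-Laplacian, arXiv preprint, 2019.
\bibitem{MR1} M. Mih\u ailescu and V. R\u adulescu, A multiplicity result for a nonlinear degenerate problem arising in the theory of electrorheological fluids, {\it Proc. R. Soc. A} {\bf462} (2006), 2625--2641; arXiv:math/0607553.
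\bibitem{MR2} M. Mih\u ailescu and V. R\u adulescu, On a nonhomogeneous quasilinear eigenvalue problem in Sobolev spaces with variable exponent, {\it Proc. Amer. Math. Soc.} {\bf135} (2007), 2929--2937.
\bibitem{MRS} M. Mih\u ailescu, V. R\u adulescu and D. Stancu-Dumitru, A Caffarelli--Kohn--Nirenberg-type inequality with variable exponent and applications to PDEs, {\it Complex Var. Elliptic Equ.} {\bf56} (2011), 659--669.
\bibitem{PAO} K. Perera, R. P. Agarwal and D. O'Regan, {\it Morse Theoretic Aspects of $p$-Laplacian Type Operators}, Math. Surveys Monogr. 161, Amer. Math. Soc., 2010.
\bibitem{PS} K. Perera and M. Squassina, Asymptotic behavior of the eigenvalues of the $p(x)$-Laplacian, {\it Manuscripta Math.} {\bf144} (2014), 535--544.
\bibitem{R} M. R\r u\v zi\v cka, {\it Electrorheological Fluids: Modeling and Mathematical Theory}, Lecture Notes in Math. 1748, Springer, 2000.
\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, {\it Acta Math.} {\bf160} (1988), 19--64.
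\bibitem{W} M. Willem, {\it Minimax Theorems}, Birkh\"auser, 1996.
\bibitem{Wi} E. Witten, Supersymmetry and Morse theory, {\it J. Differential Geom.} {\bf17} (1982), 661--692.
\end{thebibliography}

\end{document}
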